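\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbb R}
\newcommand{\hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}

\begin{document}

\title[Projection theorem on Alexandrov spaces]
{Besicovitch--Federer theorem and Crofton formula on Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Besicovitch--Federer theorem for shortest paths in an arbitrary
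$n$-dimensional Alexandrov space with curvature bounded below. A Borel set of
$\sigma$-finite $(n-1)$-dimensional measure, disjoint from the boundary, is
purely unrectifiable precisely when its shadow from almost every point has
zero volume. The exceptional points then form a set of Hausdorff dimension at
most $n-1$. In spaces without boundary we deduce a Crofton formula: the
integrated number of visits of the geodesic flow to such a set is a constant
multiple of the measure of its rectifiable part. The results apply to all
convex hypersurfaces, with no smoothness assumption.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An {\it Alexandrov space} $X$ is a complete geodesic metric space of finite
dimension $n$ whose curvature is bounded below in the sense of triangle
comparison (see \cite{BGP}). The boundary of a convex body in $\R^{n+1}$, with
its intrinsic metric, is the classical example. We always assume $n\ge2$.
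Curves are parametrized by arc length, and a {\it geodesic} is a curve which
is locally a shortest path. Let $\hm^s$ be the $s$-dimensional Hausdorff
measure and $\omega_k$ the volume of the unit ball of $\R^k$.

At $\hm^n$-almost every point $p$ the space of directions $\Sigma_p$ is the
round sphere $S^{n-1}$. These spheres form the unit tangent bundle $T^1X$,
which carries the Liouville measure
\[
L(A):=\int_X\hm^{n-1}(A\cap\Sigma_p)\,d\hm^n(p).
\]
Suppose that $X$ has no boundary. By the work of Kapovitch, Lytchak and
Petrunin \cite{KLP} and of Bru\`e, Mondino and Semola \cite{BMS}, almost every
$v\in T^1X$ is then the initial direction of a unique geodesic
$\ga_v:\R\to X$, and the geodesic flow preserves $L$.

Our aim is to decide which sets of codimension one are met by a set of
geodesics of positive measure. Call a subset of $X$ {\it rectifiable} if
$\hm^{n-1}$-almost all of it is covered by countably many Lipschitz images of
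subsets of $\R^{n-1}$, and {\it purely unrectifiable} if it meets every
rectifiable set in an $\hm^{n-1}$-null set. A Borel set $E$ of $\sigma$-finite
$\hm^{n-1}$-measure is the disjoint union of a rectifiable Borel set $E_r$ and
a purely unrectifiable Borel set $E_u$, which are unique up to null sets.

\begin{theorem}\label{crofton}
Let $X$ be an $n$-dimensional Alexandrov space without boundary and let
$E\subset X$ be a Borel set of $\sigma$-finite $\hm^{n-1}$-measure. Then, for
every $T>0$,
\[
\int_{T^1X}\#\{t\in[0,T)\mid\ga_v(t)\in E\}\,dL(v)
 =2\omega_{n-1}T\,\hm^{n-1}(E_r).
\]
In particular, almost every complete geodesic avoids $E$ if and only if $E$
is purely unrectifiable.
\end{theorem}

For a smooth hypersurface in a Riemannian manifold this is a classical formula
of integral geometry \cite{Sa}. The main point of Theorem~\ref{crofton} is
that $E_u$ contributes nothing. We obtain this from a projection theorem which
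does not involve the flow and allows $X$ to have a boundary $\partial X$.
Define the {\it shadow} of $E$ from $p\in X$ by
\[
\begin{aligned}
S_p(E):=\{q\in X\mid\ &\text{some shortest path from $p$ to $q$}\\
 &\text{has an interior point in }E\}.
\end{aligned}
\]

\begin{theorem}\label{main}
Let $X$ be an $n$-dimensional Alexandrov space and let
$E\subset X\setminus\partial X$ be a Borel set of $\sigma$-finite
$\hm^{n-1}$-measure. Then $E$ is purely unrectifiable if and only if
$\hm^n(S_p(E))=0$ for $\hm^n$-almost all $p\in X$. In this case the set
$\{p\in X\mid\hm^n(S_p(E))>0\}$ has Hausdorff dimension at most $n-1$.
\end{theorem}

When $X=\R^n$, the equivalence is the codimension one case of the theorem of
Besicovitch \cite{Be} and Federer \cite{F1}. The Euclidean dimension bound is
due to Marstrand \cite{Mar}, who showed that it is sharp in the plane, and to
Mattila \cite{Ma1}. The projection theorem was carried over to homogeneous
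spaces by Brothers \cite{Br} and to smooth transversal families of maps by
Hovila, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Ledrappier \cite{HJJL}. A version
for measures on $\R^n$ was found recently by Tasso \cite{T}. The theorem fails
in all infinite-dimensional Banach spaces \cite{BCW}. In metric spaces Bate
\cite{Ba} obtained a substitute in which projections are replaced by Baire
typical Lipschitz maps, but this gives no information on geodesics. To our
knowledge, it was not known whether almost all geodesics avoid a purely
unrectifiable set of finite length, even on a general convex surface in
$\R^3$. We treat only codimension one, which is the critical case for
intersections with curves.

The difficulty is that the geodesics of $X$ do not form a smooth family. On
most convex surfaces, in the sense of Baire category, most points lie in the
interior of no geodesic \cite{Z}, so the flow is not defined on any open set.
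As in \cite{HJJL}, we have to compare a cone around one curve with the union
of the neighbouring curves through its vertex. In that paper the comparison
comes from transversality and bounds on second derivatives. Here one
inclusion is Toponogov's theorem. The opposite inclusion fails in general, but
it holds around a shortest path which can be prolonged at both ends
(Lemma~\ref{angle}), and we arrange the proof so that it is needed only there.

Section~\ref{projections} contains the comparison estimates and the proof of
Theorem~\ref{main}. In Section~\ref{flow} we compute the flux of the geodesic
flow through a rectifiable set and complete the proof of
Theorem~\ref{crofton}.

\section{Radial projections}\label{projections}

After rescaling, we may suppose that $X$ has curvature at least $-1$. We
write $|xy|$ for the distance in $X$ and $B(x,r)$ for closed balls. The metric
on $\Sigma_a$ is the angle. The letters $c$ and $C$ stand for positive
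constants which depend only on $n$ unless otherwise stated. Measures are
regarded as outer measures, and we use freely the fact that analytic sets are
universally measurable.

We first list the standard facts that we need. Unless another reference is
given, they can be found in \cite{BGP}.

\begin{itemize}
\item[(A)] The angle between two shortest paths issuing from a point is at
least the corresponding angle of the comparison triangle in the hyperbolic
plane, and the comparison angle is a non-increasing function of the lengths of
the two paths. Adjacent angles at an interior point of a shortest path add up
to $\pi$. The three angles formed by three directions at a point add up to at
most $2\pi$. Geodesics do not branch.

\item[(B)] Closed bounded subsets of $X$ and the spaces $\Sigma_a$ are
compact. For $r\le2$, a ball of radius $r$ in $X$ has $\hm^n$-measure at most
$Cr^n$. Every ball of radius $r$ in $\Sigma_a$ has $\hm^{n-1}$-measure at most
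$Cr^{n-1}$.

\item[(C)] A point $a$ is {\it regular} if $\Sigma_a$ is isometric to
$S^{n-1}$. Almost all points are regular, and the non-regular points of
$X\setminus\partial X$ form a set of Hausdorff dimension at most $n-2$. For
every $\eps>0$, each regular point has a bounded open neighbourhood $U$ such
that a map of the form $\varphi(x)=(|b_1x|,\dots,|b_nx|)$, with $b_i\notin U$,
is $(1+\eps)$-bi-Lipschitz from $U$ onto an open subset of $\R^n$. We call
$(U,\varphi)$ an {\it $\eps$-chart}.

\item[(D)] For $x\ne b$, the right derivative of the distance from $b$ along a
shortest path leaving $x$ in the direction $\xi$ exists and equals
$-\cos\alpha$, where $\alpha$ is the least angle between $\xi$ and a shortest
path from $x$ to $b$.

\item[(E)] For every $p$ and $\hm^n$-almost every $q$, the shortest path from
$p$ to $q$ is unique and extends as a shortest path beyond $q$ \cite{OS}.
\end{itemize}

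\begin{definition}\label{cones}
For $a\in X$, $r>0$ and $A\subset\Sigma_a$, let $K(a,r,A)$ be the set of
points $x\in B(a,r)\setminus\{a\}$ such that some shortest path from $a$ to
$x$ has its initial direction in $A$.
\end{definition}

If $\ga$ and $\sigma$ are shortest paths leaving $a$ in the directions $\xi$
and $\eta$, then (A) gives
\begin{equation}\label{hinge}
|\ga(s)\sigma(t)|\le|s-t|+\angle(\xi,\eta)\sinh r
\qquad\text{for }0\le s,t\le r,
\end{equation}
whenever the two points are defined. Covering $A$ by small sets, we infer that
\begin{equation}\label{volume}
\hm^n(K(a,r,A))\le C(n,r)\,\hm^{n-1}(A).
\end{equation}
It also follows from \eqref{hinge} that the pairs $(x,\xi)$, where $\xi$ is
the direction of a shortest path from $p$ to $x$, form a closed subset of
$(X\setminus\{p\})\times\Sigma_p$. For each $p$ we may therefore fix a Borel
selection
\[
\pi_p:X\setminus\{p\}\to\Sigma_p
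\]
of such directions, which we call the {\it radial projection} from $p$.

Our first lemma is a partial converse of \eqref{hinge}. It is an estimate of
the same kind as Mather's shortening lemma (see \cite[Chapter 8]{V}). It is
essential for us that nothing is assumed about the point $x$.

\begin{lemma}\label{angle}
Let $0<\ell\le1$ and $t\ge\ell$, and let $\ga:[-\ell,t+\ell]\to X$ be a
shortest path with direction $\xi$ at $p=\ga(0)$. If $x\ne p$ and $\eta$ is
the direction of any shortest path from $p$ to $x$, then
\[
\angle(\xi,\eta)\le9\ell^{-1}|x\ga(t)|.
\]
\end{lemma}

\begin{proof}
Put $\rho=|x\ga(t)|$, $\theta=\angle(\xi,\eta)$, $o=\ga(-\ell)$,
$q=\ga(t+\ell)$ and $b=|px|$. We may assume that $\rho\le\ell/2$, so that
$b\ge\ell/2$. In the hyperbolic plane, the Hessian of the distance from a
point is at most $\coth(\ell/2)\le3/\ell$ wherever that distance is at least
$\ell/2$. Applying (A) to the two adjacent hinges at $\ga(t)$, we find an
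angle $\alpha$ such that
\[
b\le t-\rho\cos\alpha+\frac{3\rho^2}{2\ell}
\quad\text{and}\quad
|qx|\le\ell+\rho\cos\alpha+\frac{3\rho^2}{2\ell}.
\]
Since $|oq|=t+2\ell$, this gives
$|ox|\ge|oq|-|qx|\ge\ell+b-3\rho^2/\ell$. On the other hand, the hinge at $p$
formed by $o$ and $x$ has angle $\pi-\theta$, whence
\[
\cosh|ox|\le\cosh(\ell+b)-(1-\cos\theta)\sinh\ell\,\sinh b.
\]
Combining the last two inequalities, we obtain
\[
\frac{2\theta^2}{\pi^2}\le1-\cos\theta
\le\frac{\sinh(\ell+b)}{\sinh\ell\,\sinh b}\,\frac{3\rho^2}{\ell}
=(\coth\ell+\coth b)\frac{3\rho^2}{\ell}\le\frac{15\rho^2}{\ell^2}.
\qedhere
\]
\end{proof}

Let $D_\ell(p)$ be the set of all points $\ga(t)$, where $\ga$ and $t$ are as
in Lemma~\ref{angle}. This set is closed. The lemma shows that
$\pi_p(\ga(t))=\xi$ and that
\begin{equation}\label{lip}
\pi_p\text{ is $9\ell^{-1}$-Lipschitz on }D_\ell(p).
\end{equation}
For $E\subset X$ we set
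\[
V_p(E):=\bigcup_{j=1}^\infty\pi_p(E\cap D_{1/j}(p)).
\]
Thus $V_p(E)$ consists of the directions of those shortest paths from $p$ to
$E\setminus\{p\}$ which extend, as shortest paths, beyond both ends. We shall
show that it is a null set for almost all $p$ when $E$ is purely
unrectifiable.

In the following definition and in Lemmas~\ref{manythin}--\ref{lower}, $E$ is
a compact set of regular points with $\hm^{n-1}(E)<\infty$, and $\mu$ is the
restriction of $\hm^{n-1}$ to $E$.

\begin{definition}\label{thin}
Let $j$ be a positive integer. A shortest path $\sigma:[-1/j,1/j]\to X$ is
{\it $j$-thin} if
\begin{itemize}
\item[(1)] $\sigma(0)\in E$ and $\sigma(s)\notin E$ for all $s\ne0$, and
\item[(2)] $\mu(\{x\in X\mid\dist(x,\sigma)<\rho\})\le j\rho^{n-1}$ for all
$\rho>0$.
\end{itemize}
For $a\in E$, let $G_j(a)\subset\Sigma_a$ be the set of directions at time $0$
of the $j$-thin paths with $\sigma(0)=a$.
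\end{definition}

In the topology of uniform convergence, (1) is a $G_\delta$ condition on
$\sigma$, and (2) is a closed one by lower semicontinuity. By \eqref{hinge},
the directions of the shortest paths $[-1/j,1/j]\to X$ with midpoint $a$ form
a closed set, on which the path depends continuously on its direction. Hence
$G_j(a)$ is a Borel set. Reversing paths shows that $G_j(a)=-G_j(a)$.

We begin by looking at $E$ from a fixed point.

\begin{lemma}\label{manythin}
Let $p$ be a regular point. For $\hm^{n-1}$-almost every $\xi\in V_p(E)$ there
are a positive integer $j$, a number $t\ge1/j$ and a shortest path
$\ga:[-1/j,t+1/j]\to X$, with direction $\xi$ at $\ga(0)=p$, such that the
path $s\mapsto\ga(t+s)$, $|s|\le1/j$, is $j$-thin.
\end{lemma}

\begin{proof}
Let $\nu$ be the image under $\pi_p$ of the measure $\mu$, which has no atom
at $p$. Almost every $\xi\in\Sigma_p$ has the following two properties. First,
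\[
M(\xi):=\sup_{\delta>0}\delta^{1-n}\nu(B(\xi,\delta))<\infty,
\]
by the Hardy--Littlewood maximal theorem on the sphere. Second, the set
$E\cap D_{1/k}(p)\cap\pi_p^{-1}(\xi)$ is finite for every $k$, by \eqref{lip}
and the inequality
\[
\int\#(A\cap f^{-1}(y))\,d\hm^{n-1}(y)
 \le(\operatorname{Lip}f)^{n-1}\hm^{n-1}(A)
\]
for Lipschitz maps $f$ and Borel sets $A$ \cite[2.10.11]{F2}.

Suppose that such a direction $\xi$ belongs to $V_p(E)$. For some $\ell=1/k$
and $t\ge2\ell$ there is a shortest path $\ga:[-\ell,t+2\ell]\to X$ with
direction $\xi$ at $\ga(0)=p$ and with $\ga(t)\in E$. The arc
$J=\ga([t-\ell,t+\ell])$ lies in $D_\ell(p)\cap\pi_p^{-1}(\xi)$, so it meets
$E$ in finitely many points. For $\rho\le\ell$, the open
$\rho$-neighbourhood of $J$ does not contain $p$, and by Lemma~\ref{angle} it
is mapped by $\pi_p$ into $B(\xi,9\rho/\ell)$. Its $\mu$-measure is therefore
at most $M(\xi)(9\rho/\ell)^{n-1}$. For $\rho>\ell$, the measure is at most
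$\mu(X)(\rho/\ell)^{n-1}$. Every sufficiently large $j$ now has the required
property.
\end{proof}

We now change the point of view and look at $E$ from one of its own points.
The next proof is a form of the density argument of Besicovitch and of Mickle
and Rad\'o (cf. \cite[Theorem 18.5]{Ma2}).

\begin{lemma}\label{upper}
Let $a\in E$ and suppose that $\hm^{n-1}(G_j(a))>0$. Then there is
$\xi\in G_j(a)$ such that
\[
\lim_{s\to0}\,\sup_{0<r\le1/j}(rs)^{1-n}
\mu\bigl(K(a,r,B(\xi,s)\cup B(-\xi,s))\bigr)=0.
\]
\end{lemma}

\begin{proof}
Choose a compact set $G=-G\subset G_j(a)$ of positive measure, and let
$0<r\le1/j$. By \eqref{hinge}, each point of $K(a,r,G)$ lies on a $j$-thin
path with midpoint $a$. Hence
\begin{equation}\label{empty}
E\cap K(a,r,G)=\emptyset.
\end{equation}
Likewise, if $\zeta\in G$ and $\delta>0$, then $K(a,r,B(\zeta,\delta))$ is
contained in the open $2r\delta$-neighbourhood of the $j$-thin path with
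direction $\zeta$. Thus
\begin{equation}\label{small}
\mu(K(a,r,B(\zeta,\delta)))\le j(2r\delta)^{n-1}.
\end{equation}

Let $\xi\in G$ be a density point of $G$ and let $0<s<1$. By the
$5r$-covering theorem there are points $\eta_i\in B(\xi,s)\setminus G$ such
that, with $\delta_i=\dist(\eta_i,G)\in(0,s]$, the balls
$B(\eta_i,\delta_i/2)$ are disjoint and the balls $B(\eta_i,5\delta_i/2)$
cover $B(\xi,s)\setminus G$. The former lie in $B(\xi,2s)\setminus G$. Each of
the latter lies in a ball $B(\zeta_i,4\delta_i)$ with $\zeta_i\in G$. From
\eqref{empty} and \eqref{small} we get
\[
\mu(K(a,r,B(\xi,s)))\le j\sum_i(8r\delta_i)^{n-1}
 \le Cjr^{n-1}\hm^{n-1}(B(\xi,2s)\setminus G).
\]
The last factor is $o(s^{n-1})$ and does not depend on $r$. The same argument
applies to $-\xi$, which is also a density point of $G$.
\end{proof}

For purely unrectifiable sets there is an opposite estimate. Its Euclidean
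form \cite[Corollary 15.16]{Ma2} reads as follows. If $A\subset\R^n$ is purely
unrectifiable with $\hm^{n-1}(A)<\infty$, $e$ is a unit vector and $0<s<1$,
then for $\hm^{n-1}$-almost all $z\in A$
\begin{equation}\label{euclid}
\limsup_{r\to0}
\frac{\hm^{n-1}(\{y\in A\cap B(z,r)\mid\dist(y-z,\R e)<s|y-z|\})}
{(rs)^{n-1}}\ge c.
\end{equation}
We transfer this to $X$ by using charts whose distortion is small compared
with $s$.

\begin{lemma}\label{lower}
If $E$ is purely unrectifiable, then $\hm^{n-1}(G_j(a))=0$ for $\mu$-almost
all $a\in E$ and all $j$.
\end{lemma}

\begin{proof}
Fix a countable dense set of unit vectors in $\R^n$. For every rational
$s\in(0,1)$, cover $E$ by finitely many $s^2$-charts. Almost every $a\in E$
has the property that \eqref{euclid} holds with $A=\varphi(E\cap U)$ and
$z=\varphi(a)$ for all these $s$, all the corresponding charts $(U,\varphi)$
containing $a$, and all $e$ in the dense set.

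Fix such a point $a$, and let $\sigma$ be any shortest path which has
$\sigma(0)=a$ as an interior point. Denote its direction at $a$ by $\xi$. Take
a rational $s\in(0,1)$ and one of the chosen $s^2$-charts containing $a$,
translated so that $\varphi(a)=0$. By (D), the limits
\[
u_\pm:=\lim_{t\downarrow0}t^{-1}\varphi(\sigma(\pm t))
\]
exist. Their lengths lie between $(1+s^2)^{-1}$ and $1+s^2$, and
$|u_+-u_-|\ge2(1+s^2)^{-1}$. By the parallelogram law,
\[
|u_++u_-|^2\le4(1+s^2)^2-4(1+s^2)^{-2}\le20s^2.
\]
We can therefore choose $e$ in the dense set with $|e-u_+|\le2s$ and
$|e+u_-|\le7s$.

Suppose that $x\in U$ satisfies $\dist(\varphi(x),\R e)<st$, where
$t=|\varphi(x)|$. Then $\varphi(x)$ is within $2st$ of $te$ or of $-te$. If
$t$ is small enough, it follows that
$|\varphi(x)-\varphi(\sigma(\pm t))|\le10st$ for one choice of the sign, and
so $|x\sigma(\pm t)|\le20st$. Lemma~\ref{angle}, applied with $\ell=t$ to
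$\sigma$ or its reverse, gives $\angle(\pi_a(x),\pm\xi)\le180s$. Moreover,
$|ax|\le2t$. As $\varphi$ is $2$-Lipschitz, \eqref{euclid} implies that
\[
\limsup_{r\to0}\,(rs)^{1-n}
\mu\bigl(K(a,2r,B(\xi,180s)\cup B(-\xi,180s))\bigr)\ge2^{1-n}c.
\]
This holds for arbitrarily small $s$. Hence no $\xi\in G_j(a)$ satisfies the
conclusion of Lemma~\ref{upper}, and $G_j(a)$ is a null set.
\end{proof}

Fubini's theorem links the two points of view.

\begin{proposition}\label{invisible}
Let $E\subset X\setminus\partial X$ be a purely unrectifiable Borel set of
$\sigma$-finite $\hm^{n-1}$-measure. Then $\hm^{n-1}(V_p(E))=0$ for
$\hm^n$-almost all $p\in X$.
\end{proposition}

\begin{proof}
If $\hm^{n-1}(N)=0$, then $V_p(N)$ is a null set for every $p$ by
\eqref{lip}. Using (C) and inner regularity, we may thus assume that $E$ is a
compact set of regular points with finite measure. Define $\mu$ as above.

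Let $W_j$ be the set of pairs $(p,a)\in X\times E$ for which there are
$t\ge1/j$ and a shortest path $\ga:[-1/j,t+1/j]\to X$ such that $\ga(0)=p$,
$\ga(t)=a$ and the path $s\mapsto\ga(t+s)$, $|s|\le1/j$, is $j$-thin. By the
remarks after Definition~\ref{thin}, $W_j$ is a continuous image of a Borel
set of paths, and so it is analytic. Since $G_j(a)$ is symmetric,
\[
\{p\mid(p,a)\in W_j\}\subset\bigcup_{r>0}K(a,r,G_j(a)).
\]
By Lemma~\ref{lower} and \eqref{volume}, this set is $\hm^n$-null for
$\mu$-almost all $a$. Consequently, for almost all $p$ the sets
$W_j(p):=\{a\mid(p,a)\in W_j\}$ are $\hm^{n-1}$-null for every $j$. As
$W_j(p)\subset D_{1/j}(p)$, the sets $\pi_p(W_j(p))$ are null by \eqref{lip}.
If $p$ is regular, they cover almost all of $V_p(E)$ by Lemma~\ref{manythin}.
\end{proof}

To pass from directions to shadows we use the energy method of Kaufman
\cite{Ka}.

\begin{lemma}\label{energy}
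Let $\lambda$ be a finite Borel measure on $X$ with compact support such that
$\iint|xy|^{1-n}\,d\lambda(x)\,d\lambda(y)<\infty$. Then the image of
$\lambda$ under $\pi_q$ is absolutely continuous with respect to $\hm^{n-1}$
for $\hm^n$-almost all $q\in X$.
\end{lemma}

\begin{proof}
Let $B$ be a ball containing $\spt\lambda$. In this proof the constants may
depend on $B$. For distinct points $q,x,y\in B$, denote by $\theta_q$,
$\theta_x$ and $\theta_y$ the angles of their comparison triangle. We claim
that for $0<\delta<1$
\begin{equation}\label{sublevel}
\hm^n(\{q\in B\mid\theta_q\le\delta\})\le C(\delta/|xy|)^{n-1}.
\end{equation}
By symmetry it suffices to consider points $q$ with $|qx|\le|qy|$. Then
$\theta_y\le\pi/2$, and the law of sines gives $\theta_y\le C\delta/|xy|$. The
comparison triangle lies in a sector of angle $\delta$ and bounded radius, so
its area $\pi-\theta_q-\theta_x-\theta_y$ is at most $C\delta$. Hence
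$\theta_x\ge\pi-\beta$, where $\beta=C\delta/|xy|$. By (A), we have
$\angle(\pi_x(q),\pi_x(y))\ge\pi-\beta$, and any two directions with this
property make an angle of at most $2\beta$. Now \eqref{sublevel} follows from
(B) and \eqref{volume}.

Write $\nu_q$ for the image of $\lambda$ under $\pi_q$. Using (A) again, we
have
\[
\delta^{1-n}\int\nu_q(B(\xi,\delta))\,d\nu_q(\xi)
\le J_\delta(q):=\delta^{1-n}(\lambda\times\lambda)
 (\{(x,y)\mid\theta_q\le\delta\}).
\]
By \eqref{sublevel}, the integrals $\int_BJ_\delta\,d\hm^n$ are bounded. Two
applications of Fatou's lemma show that, for almost all $q\in B$,
\[
\liminf_{\delta\to0}\delta^{1-n}\nu_q(B(\xi,\delta))<\infty
\quad\text{for $\nu_q$-almost all }\xi.
\]
When $q$ is regular, this implies that $\nu_q$ is absolutely continuous
\cite[Theorem 2.12]{Ma2}. The ball $B$ may be taken arbitrarily large.
\end{proof}

Rectifiable sets will be handled by means of the following pieces of
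hypersurfaces.

\begin{definition}\label{sheet}
An {\it $\eps$-sheet} is a set of the form $Z=\{x\in U\mid\Phi_n(x)=0\}$,
where $\Phi=(\Phi_1,\dots,\Phi_n):U\to\R^n$ is $(1+\eps)$-bi-Lipschitz and is
the composition of a chart as in (C) with a $C^1$-diffeomorphism between open
subsets of $\R^n$.
\end{definition}

A rectifiable subset of $\R^n$ is covered, up to a null set, by countably many
$C^1$-hypersurfaces \cite[3.2.29]{F2}. Each of these can be flattened locally
by a $C^1$-diffeomorphism whose bi-Lipschitz constant is arbitrarily close to
one. In view of (C), for every $\eps>0$ a rectifiable subset of
$X\setminus\partial X$ is covered, up to an $\hm^{n-1}$-null set, by countably
many $\eps$-sheets. Every sheet has finite $\hm^{n-1}$-measure.

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $E$ is purely unrectifiable. The set
$S=\{(p,q)\mid q\in S_p(E)\}$ is analytic, and therefore so is
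$P=\{p\mid\hm^n(S_p(E))>0\}$ \cite[Theorem 29.26]{Ke}. Suppose that $P$ has
Hausdorff dimension greater than $n-1$. By Frostman's lemma for analytic sets
in complete separable metric spaces (see \cite{Ho} and
\cite[Theorem 8.17]{Ma2}), a compact subset of $P$ carries a probability
measure $\lambda$ as in Lemma~\ref{energy}. Then $(\lambda\times\hm^n)(S)>0$.

By (E), for $(\lambda\times\hm^n)$-almost every $(p,q)$ the shortest path from
$p$ to $q$ is unique and extends beyond $q$. If such a pair belongs to $S$,
then $\pi_q(p)\in V_q(E)$. However, Proposition~\ref{invisible} and
Lemma~\ref{energy} give $\lambda(\pi_q^{-1}(V_q(E)))=0$ for almost all $q$.
Thus $(\lambda\times\hm^n)(S)=0$, a contradiction. We conclude that $P$ has
dimension at most $n-1$, and in particular $\hm^n(P)=0$.

Assume next that $E$ is not purely unrectifiable. Then
$\hm^{n-1}(E\cap Z)>0$ for some $1$-sheet $Z$, defined by a map
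$\Phi:U\to\R^n$. Choose $a\in E\cap Z$ so that $\Phi(a)$ is a density point of
$\Phi(E\cap Z)$ in $\R^{n-1}\times\{0\}$, and translate so that $\Phi(a)=0$.
For small $h>0$ put
\[
P_\pm:=\Phi^{-1}(B(\pm2he_n,h))\quad\text{and}\quad
A:=(Z\cap B(a,18h))\setminus E,
\]
where $e_n=(0,\dots,0,1)$. Then $\hm^n(P_\pm)\ge ch^n$ and
$\hm^{n-1}(A)=o(h^{n-1})$.

Fix $p\in P_+$ and note that $\dist(p,Z)\ge h/2$. A shortest path from $p$ to
a point of $P_-$ has length at most $12h$ and stays in $B(a,18h)\subset U$.
Since $\Phi_n$ changes sign along it, it has an interior point in $Z$, and
hence in $E\cup A$. Suppose that two such paths $\ga$ and $\sigma$ meet a
given subset of $A$ of diameter at most $\rho$, where $0<\rho\le h$, at times
$s\le s'$. Then $s\ge h/2$ and $|\ga(s)\sigma(s)|\le2\rho$. By the
monotonicity of comparison angles, $|\ga(t)\sigma(t)|\le C\rho$ for all
$t\ge s$ at which both paths are defined. Sorting the paths through this
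subset according to their lengths, we can cover their endpoints by $Ch/\rho$
sets of diameter at most $C\rho$. Summing over a covering of $A$ gives
\[
\hm^n(P_-\cap S_p(A))\le Ch\,\hm^{n-1}(A)=o(h^n),
\]
uniformly in $p\in P_+$. Since $P_-\subset S_p(E)\cup S_p(A)$, for small $h$
we have $\hm^n(S_p(E))>0$ for all $p$ in the set $P_+$ of positive measure.
\end{proof}

\begin{remark}
The lower curvature bound cannot be replaced by an upper one. On a flat
two-dimensional cone of total angle greater than $2\pi$, the vertex alone has
a shadow of positive area from every other point. The example of a half-space
shows that $\partial X$ has to be excluded.
\end{remark}

\section{Integral geometry of the geodesic flow}\label{flow}

\subsection{The flux measure}

From now on $X$ has no boundary. By \cite[Theorem 1.6]{KLP}, if the
metric-measure boundary of an Alexandrov space vanishes, then almost every
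tangent vector generates a complete geodesic, and the geodesic flow preserves
the Liouville measure of the tangent bundle. By \cite{BMS}, this hypothesis
holds in every Alexandrov space without boundary. By homogeneity, the same
conclusions hold for $T^1X$ and $L$. We discard the null set of vectors which
do not generate a complete geodesic. The flow $g_t$ is then a Borel flow
\cite[Section 3]{KLP}. Since geodesics do not branch, every shortest path with
initial direction $v$ is a part of $\ga_v$.

For a Borel set $A\subset X$ define
\[
I(A):=\int\#\{t\in[0,1)\mid\ga_v(t)\in A\}\,dL(v).
\]
The superlevel sets of the integrand are analytic, and so $I$ is a well
defined Borel measure. For every Borel function $f\ge0$ and every $T>0$,
\begin{equation}\label{time}
\int\sum_{t\in[0,T)}f(\ga_v(t))\,dL(v)=T\int f\,dI.
\end{equation}
Indeed, the left-hand side is monotone in $T$, and it is additive in $T$ by
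the invariance of $L$.

\begin{lemma}\label{ac}
For every Borel set $A\subset X$ we have $I(A)\le C\hm^{n-1}(A)$.
\end{lemma}

\begin{proof}
For $0<\delta<1$, cover $A$ by balls $B(x_i,r_i)$ with $0<r_i\le\delta$ and
$\sum_ir_i^{n-1}\le C\hm^{n-1}(A)+\delta$, and put
$f_\delta=\sum_ir_i^{-1}\chi_{B(x_i,2r_i)}$. If $\ga_v(t)\in B(x_i,r_i)$, then
$\ga_v$ stays in $B(x_i,2r_i)$ during $[t-r_i,t+r_i]$. Therefore
\[
\#\{t\in[0,1)\mid\ga_v(t)\in A\}
\le\liminf_{k\to\infty}\int_{-1}^2f_{1/k}(\ga_v(t))\,dt.
\]
By Fatou's lemma, the invariance of $L$ and (B),
\[
I(A)\le C\liminf_{k\to\infty}\int f_{1/k}\,d\hm^n\le C\hm^{n-1}(A).\qedhere
\]
\end{proof}

\subsection{Rectifiable sets}

A sheet has zero volume, so we cannot rely on almost everywhere
differentiability to compute the flux through it. Instead, we bound the flux
from above by integrating over a thin slab, and from below by counting the
pairs of nearby points which the sheet separates.

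\begin{proposition}\label{rect}
If $A\subset X$ is a rectifiable Borel set, then
$I(A)=2\omega_{n-1}\hm^{n-1}(A)$.
\end{proposition}

\begin{proof}
For every $\eps>0$, the set $A$ is the disjoint union of an $\hm^{n-1}$-null
set and countably many Borel subsets of $\eps$-sheets. By Lemma~\ref{ac}, $I$
vanishes on the null set and is finite on every sheet. It is thus enough to
prove that
\begin{equation}\label{twosided}
(1+\eps)^{-4n}\int_Z\psi\,d\hm^{n-1}
\le\frac1{2\omega_{n-1}}\int_Z\psi\,dI
\le(1+\eps)^{2n}\int_Z\psi\,d\hm^{n-1}
\end{equation}
whenever $Z$, $U$ and $\Phi$ are as in Definition~\ref{sheet} and $\psi\ge0$
is a continuous function with compact support in $U$. Write $F=\Phi_n$, extend
$\psi\circ\Phi^{-1}$ by zero to $\R^n$, and set
\[
m:=\int_{\R^{n-1}}\psi\circ\Phi^{-1}(y,0)\,dy.
\]
The numbers $m$ and $\int_Z\psi\,d\hm^{n-1}$ differ by a factor of at most
$(1+\eps)^{n-1}$. Recall also that
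$\int_{S^{n-1}}|\xi_n|\,d\hm^{n-1}(\xi)=2\omega_{n-1}$.

We start with the upper bound. By (C) and (E), almost every $x\in U$ is
regular and is joined by a unique shortest path to each of the points $b_i$
defining the chart. At such a point, (D) shows that the directional
derivatives of $F$ are given by a linear functional $d_xF$ on the tangent
space $\R^n$. Its norm is at most $1+\eps$, because directions of shortest
paths are dense in $\Sigma_x$. Consequently,
\begin{equation}\label{differential}
\int_{\Sigma_x}|d_xF(\xi)|\,d\hm^{n-1}(\xi)\le2\omega_{n-1}(1+\eps).
\end{equation}

Since $I(Z)<\infty$, for almost every $v$ the times at which $\ga_v$ meets $Z$
are isolated, and $0$ is not one of them. Let $t_0\in(0,1)$ be such a time and
let $\tau>0$ be small. Then $F(\ga_v(t_0\pm\tau))\ne0$. Hence, for all small
$\delta$, the integral of $|(F\circ\ga_v)'|$ over the part of
$[t_0-\tau,t_0+\tau]$ where $|F\circ\ga_v|<\delta$ is at least $2\delta$.
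Setting $Z_\delta=\{x\in U\mid|F(x)|<\delta\}$ and using the continuity of
$\psi$, we find that
\[
\sum_{t\in[0,1)}(\psi\chi_Z)(\ga_v(t))
\le\liminf_{\delta\to0}\frac1{2\delta}\int_0^1
(\psi\chi_{Z_\delta})(\ga_v(t))\,|(F\circ\ga_v)'(t)|\,dt.
\]
For almost all $(v,t)$ with $\ga_v(t)\in U$ we have
$(F\circ\ga_v)'(t)=d_{\ga_v(t)}F(g_tv)$. Fatou's lemma, the invariance of $L$
and \eqref{differential} now give
\[
\begin{aligned}
\int_Z\psi\,dI
&\le2\omega_{n-1}(1+\eps)\liminf_{\delta\to0}\frac1{2\delta}
 \int_{Z_\delta}\psi\,d\hm^n\\
&\le2\omega_{n-1}(1+\eps)^{n+1}m.
\end{aligned}
\]
This proves the second inequality in \eqref{twosided}.

For the lower bound, let $h>0$ be so small that the closed
$h$-neighbourhoods of $\spt\psi$ and $\Phi(\spt\psi)$ lie in $U$ and
$\Phi(U)$, respectively. For $x\in\spt\psi$ put
\[
Y_x:=\{y\in B(x,h)\mid F(x)F(y)<0\},
\]
and let $Q(h):=\int\psi(x)\hm^n(Y_x)\,d\hm^n(x)$. We first estimate $Q(h)$ in
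the coordinates $u=\Phi(x)$ and $z=\Phi(y)-\Phi(x)$. The inequality
$|z|\le h/(1+\eps)$ guarantees that $|xy|\le h$. For fixed $z$, the sign
condition confines $u_n$ to an interval of length $|z_n|$ with an endpoint at
$0$. Thus, as $h\to0$,
\begin{equation}\label{Qlow}
\begin{aligned}
Q(h)&\ge(1+\eps)^{-2n}(m-o(1))\int_{|z|\le h/(1+\eps)}|z_n|\,dz\\
&=(1+\eps)^{-3n-1}(m-o(1))\,2\omega_{n-1}\frac{h^{n+1}}{n+1}.
\end{aligned}
\end{equation}

On the other hand, every shortest path from $x$ to a point of $Y_x$ stays in
$U$ and has an interior point in $Z$. Let $x$ be regular. The exponential map
sends a vector $t\xi$ to the endpoint of the shortest path of length $t$ with
direction $\xi\in\Sigma_x$, when this path exists. By (A), it is Lipschitz
with constant $\kappa_h=h^{-1}\sinh h$ on the vectors of length at most $h$ in
its domain. Using polar coordinates, we obtain for almost every
$x\in\spt\psi$
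\[
\hm^n(Y_x)\le\kappa_h^n\int_0^ht^{n-1}
\hm^{n-1}(\{v\in\Sigma_x\mid\ga_v([0,t))\cap Z\ne\emptyset\})\,dt.
\]
Let $\psi_h(y)$ be the maximum of $\psi$ on $B(y,h)$. Then
$\psi(\ga_v(0))\le\psi_h(\ga_v(s))$ for $0\le s\le h$, and \eqref{time} yields
\begin{equation}\label{Qup}
\begin{aligned}
Q(h)&\le\kappa_h^n\int_0^ht^{n-1}
 \int\sum_{s\in[0,t)}(\psi_h\chi_Z)(\ga_v(s))\,dL(v)\,dt\\
&=\kappa_h^n\frac{h^{n+1}}{n+1}\int_Z\psi_h\,dI.
\end{aligned}
\end{equation}
As $h\to0$, we have $\kappa_h\to1$ and $\psi_h\to\psi$ uniformly. Comparing
\eqref{Qlow} with \eqref{Qup}, we get
$\int_Z\psi\,dI\ge2\omega_{n-1}(1+\eps)^{-3n-1}m$, which implies the first
inequality in \eqref{twosided}.
\end{proof}

\subsection{Proof of Theorem \ref{crofton}}

It remains to transfer Proposition~\ref{invisible} from shortest paths to
complete geodesics.

\begin{proof}[Proof of Theorem \ref{crofton}]
Let $V$ be the set of vectors $v\in T^1X$ for which there are $t>0$ and
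$\ell>0$ such that $\ga_v(t)\in E_u$ and $\ga_v$ is a shortest path on
$[-\ell,t+\ell]$. This set is analytic, and $V\cap\Sigma_p\subset V_p(E_u)$
for every regular point $p$. Proposition~\ref{invisible} gives $L(V)=0$.

Suppose that $\ga_v(t)\in E_u$ for some $t\in\R$. Since $\ga_v$ is a shortest
path near $t$, we have $g_sv\in V$ for every rational $s<t$ sufficiently close
to $t$. Thus all vectors whose geodesics meet $E_u$ belong to
$\bigcup_{s\in\mathbb Q}g_{-s}(V)$, which is a null set by the invariance of
$L$. Hence $I(E_u)=0$, and by Proposition~\ref{rect}
\[
I(E)=I(E_r)=2\omega_{n-1}\hm^{n-1}(E_r).
\]
The formula now follows from \eqref{time}. Finally, by invariance, almost
every complete geodesic avoids $E$ exactly when $I(E)=0$, that is, when
$\hm^{n-1}(E_r)=0$.
\end{proof}

The intrinsic metric on the boundary of a convex body is bi-Lipschitz
equivalent to the Euclidean one. Hence the two metrics have the same purely
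unrectifiable sets and the same sets of $\sigma$-finite measure, and we obtain
an extrinsic criterion.

\begin{corollary}
Let $X$ be the boundary of a convex body in $\R^{n+1}$ and let $E\subset X$ be
a Borel set of $\sigma$-finite $\hm^{n-1}$-measure. Almost every complete
geodesic of $X$ avoids $E$ if and only if $\hm^{n-1}(E\cap M)=0$ for every
$(n-1)$-dimensional $C^1$-submanifold $M$ of $\R^{n+1}$.
\end{corollary}

\end{document}
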